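\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newcounter{Theorem}
\numberwithin{equation}{section}
\numberwithin{Theorem}{section}

\theoremstyle{plain}
\newtheorem{thm}[Theorem]{Theorem}
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[Theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

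\begin{document}

\title{Products of unitary operators with prescribed spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given unitary operators $U_1,\ldots,U_n$ on an infinite dimensional Hilbert space, we determine when the norm closures of their unitary orbits contain operators whose product is the identity. For operators with finite spectrum no closure is needed. This extends the solution of the multiplicative Horn problem by Agnihotri, Woodward, and Belkale from matrices to arbitrary unitary operators. As an application, we prove an approximate form of Thompson's exponential formula for all bounded self-adjoint operators.
\end{abstract}

\maketitle

\section{Introduction}

The Schur-Horn theorem \cite{horn, schur} solves the first of three nested eigenvalue problems. It describes the diagonals of a Hermitian matrix or, equivalently, the traces that occur when a positive matrix is split into positive summands of rank one. Summands of arbitrary rank lead to Horn's problem, which was settled by Klyachko \cite{kly} and Knutson and Tao \cite{kt}. Horn's problem is in turn the infinitesimal case of the \emph{multiplicative Horn problem}, which asks for the eigenvalues of unitary matrices whose product is the identity.

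To state its solution, associate with $I=\{i_1<\ldots<i_r\}\subset\{1,\ldots,N\}$ the Schubert variety $\Omega_I$ of $r$-planes $L\subset\C^N$ with $\dim(L\cap\C^{i_l})\ge l$ for all $l$. The Gromov-Witten number $\langle I_1,\ldots,I_n\rangle_d$ counts the degree $d$ maps from $\PP$ to the Grassmannian that send $n$ fixed points into general translates of $\Omega_{I_1},\ldots,\Omega_{I_n}$. It is $0$ if there are infinitely many.

\begin{thm}[Agnihotri-Woodward, Belkale]\label{awb}
Let $\lambda^{(1)},\ldots,\lambda^{(n)}\in\R^N$ satisfy
\begin{equation}\label{norm}
\lambda^{(j)}_1\ge\ldots\ge\lambda^{(j)}_N\ge\lambda^{(j)}_1-1\quad\text{for all }j,\qquad \sum_{j=1}^n\sum_{l=1}^N\lambda^{(j)}_l=0.
\end{equation}
There exist unitary matrices $V_j$ with eigenvalues $\{\exp(2\pi i\lambda^{(j)}_l)\}_{l=1}^N$ and $V_1\cdots V_n=\Id$ if and only if the quantum Horn inequalities
\begin{equation}\label{qhorn}
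\sum_{j=1}^n\sum_{l\in I_j}\lambda^{(j)}_l\le d
\end{equation}
hold for all $0<r<N$, $d\ge0$, and $r$-element sets $I_j$ with $\langle I_1,\ldots,I_n\rangle_d\ne0$.
\end{thm}

This is proved in \cite{aw,b1} for $SU(N)$, and the general case follows on multiplying by scalars. The eigenvalues of any unitary matrices with product $\Id$ can be written as in \eqref{norm}. Two difficulties appear in infinite dimensions. The spectrum of a unitary operator cannot be listed as in \eqref{norm}, so \eqref{qhorn} has no direct meaning. Moreover, there is no determinant, and operators satisfy relations that matrices cannot. For instance, Halmos and Kakutani \cite{hk} showed that every unitary operator is a product of four symmetries.

For diagonals, the passage to infinite dimensions is by now well developed. Kadison \cite{k2} treated projections, and Bownik and Jasper \cite{npt,bj} treated self-adjoint operators with finite spectrum. Their answer has a striking form: it asks for finitely many integers that satisfy a trace identity and majorization inequalities. See \cite{bj3} for compact operators and for a survey of later work. Horn's problem was solved for compact operators by Bercovici, Li, and Timotin \cite{blt}, and for finite factors in \cite{bcdlt}. Sums of operators with finite spectra of extended Dynkin type were studied by Ostrovskyi and Samoilenko \cite{os}.

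For products of unitary operators, the results known to us concern special spectra, or they require compactness or a trace. Fillmore \cite{fil} studied products of symmetries. Albeverio and Rabanovich \cite{ar} studied factorizations of scalars into unitaries with two point spectrum. Antezana, Larotonda, and Varela \cite{alv} compared products with sums for compact operators and in embeddable II$_1$ factors. In this paper we solve the multiplicative problem with no such hypothesis. In place of eigenvalue lists we use the following distance, which counts multiplicities.

\begin{defn}
For a normal operator $A$, let $\nu_A(\zeta,r)\in\{0,1,\ldots,\infty\}$ be the dimension of its spectral subspace for the open disc with center $\zeta$ and radius $r$. For normal operators $A$ and $B$, possibly on different spaces, let $\rho(A,B)$ be the infimum of all $\eps>0$ such that
\[
\min\{\nu_A(\zeta,r),1/\eps\}\le\nu_B(\zeta,r+\eps)\quad\text{and}\quad
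\min\{\nu_B(\zeta,r),1/\eps\}\le\nu_A(\zeta,r+\eps)
\]
for all $\zeta\in\C$ and $r>0$. Write $A\simeq B$ if $B$ is a norm limit of unitary conjugates of $A$.
\end{defn}

The function $\rho$ satisfies the triangle inequality. For $m\in\N$ we have
\begin{equation}\label{minmax}
\nu_A(\zeta,r)\ge m\iff \|(A-\zeta)x\|<r\|x\|\text{ for all $x\neq 0$ in some $m$-dimensional subspace}.
\end{equation}
Hence $\rho(A,B)\le\|A-B\|$. On a separable space, $A\simeq B$ if and only if $\nu_A=\nu_B$, by the Weyl-von Neumann-Berg theorem \cite[Theorem II.4.4]{dav}. Below, $\Hil$ is a separable infinite dimensional complex Hilbert space, and $n\ge2$.

\begin{thm}\label{main}
Let $U_1,\ldots,U_n$ be unitary operators on $\Hil$. The following are equivalent:
\begin{enumerate}
\item there exist $U_j'\simeq U_j$ such that $U_1'\cdots U_n'=\Id$,
\item $\inf\|W_1U_1W_1^*\cdots W_nU_nW_n^*-\Id\|=0$, the infimum being over all unitary $W_1,\ldots,W_n$,
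\item for every $\eps>0$ there exist $N\in\N$ and $\lambda^{(1)},\ldots,\lambda^{(n)}\in\R^N$ satisfying \eqref{norm} and \eqref{qhorn} such that $\rho\big(U_j,\operatorname{diag}\exp(2\pi i\lambda^{(j)})\big)<\eps$ for all $j$.
\end{enumerate}
If every $U_j$ has finite spectrum, then $U_j'$ is unitarily equivalent to $U_j$, and a further equivalent condition is:
\begin{enumerate}
\item[(iv)] for every $\eps>0$ there exist unitary matrices $V_j$ with $\sigma(V_j)=\sigma(U_j)$ and
\[
\|V_1\cdots V_n-\Id\|<\eps,
\]
such that the eigenvalues of $U_j$ of finite multiplicity have the same multiplicity for $V_j$, and the others have multiplicity greater than $1/\eps$.
\end{enumerate}
\end{thm}

We note two limitations. For operators with infinite spectrum, Theorem \ref{main} describes closures of orbits and not the orbits themselves. Also, the criterion involves every $\eps>0$. One cannot take $\eps=0$ in the product estimate in (iv), see Example \ref{det}.

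As in \cite{npt}, there is a second version of the problem in which only the spectra are prescribed.

\begin{cor}\label{spec}
Let $X_1,\ldots,X_n$ be nonempty closed subsets of the unit circle.
\begin{enumerate}
\item There exist unitary operators with $\sigma(U_j)=X_j$ and $U_1\cdots U_n=\Id$ if and only if $(X_1,\ldots,X_n)$ is a Hausdorff limit of spectra of unitary matrices with product $\Id$.
\item If $U_1\cdots U_n=\Id$ has a unitary solution with $\sigma(U_j)\subset X_j$ on a nonzero Hilbert space, then it has such a solution in a II$_1$ factor.
\item If in addition the $X_j$ are finite sets of roots of unity, then it has such a solution in matrices.
\end{enumerate}
\end{cor}

Thompson \cite{th} proved that for Hermitian matrices $A,B$ there are unitary matrices $U,V$ with $e^{iA}e^{iB}=e^{i(UAU^*+VBV^*)}$. His proof used Horn's conjecture, which is now a theorem. Approximate versions for compact operators and embeddable factors were given in \cite{alv}. We obtain one for all bounded operators.

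\begin{thm}\label{thompson}
For any bounded self-adjoint operators $A,B$ on $\Hil$ there are unitary operators $U_l,V_l$ such that
\[
\lim_{l\to\infty}\big\|e^{iA}e^{iB}-e^{i(U_lAU_l^*+V_lBV_l^*)}\big\|=0.
\]
\end{thm}

The difficulty in Theorem \ref{main} is the necessity of (iii). The operators $U_j$ need not have any almost invariant finite dimensional subspace, so the matrices cannot be found by compression. Instead, we view the $U_j$ as the monodromy of a flat Hilbert bundle over a punctured sphere. Its rational sections form an infinite dimensional analogue of a semistable parabolic bundle. We enlarge this object until it becomes a union of nearly semistable bundles of finite rank, and we return to matrices by the Mehta-Seshadri theorem \cite{ms}.

Several ideas are borrowed. Parabolic bundles underlie the proofs of Theorem \ref{awb}. The enlargement is the construction of Eklof and Trlifaj \cite{et}. Slopes of infinite dimensional modules come from Reiten and Ringel \cite{rr}, who approximated such modules over tubular algebras by finite dimensional ones of nearby slope. That a gap in the slopes forces finiteness is familiar from Asai's work \cite{asai}. The analytic input is Weyl's method of orthogonal projection \cite{weyl}.

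\section{Approximation of parabolic spaces}\label{S2}

This section is purely algebraic, and its goal is Theorem \ref{approx}. Fix $k\in\N$ and a set $S=\{p_1,\ldots,p_n\}\subset\C$. Let $K=\C(z)$, and let $\ord_p$ be the order of vanishing at $p\in\PP$.

\begin{defn}
A \emph{parabolic space} is a vector space $V$ over $K$ with functions $v_p$, $p\in\PP$, taking values in $\frac1k\Z\cup\{\infty\}$ for $p\in S$ and in $\Z\cup\{\infty\}$ for $p\notin S$, such that
\[
v_p(f+g)\ge\min\{v_p(f),v_p(g)\},\qquad v_p(af)=\ord_pa+v_p(f)\quad(a\in K),
\]
and each $f$ has $v_p(f)\ge0$ for all but finitely many $p$. A \emph{morphism} is a $K$-linear map $\varphi$ with $v_p(\varphi f)\ge v_p(f)$ for all $p$ and $f$. The complex vector space of morphisms is denoted by $\Hom$.
\end{defn}

Subspaces of parabolic spaces, and their dimensions, are taken over $K$. A subspace $Z$ carries the restricted valuations, and $V/Z$ carries $v_p(f+Z)=\sup_{g\in Z}v_p(f+g)$. A \emph{weight} is a pair $(p,\lambda)$ with $p\in S$ and $\lambda\in\{0,\frac1k,\ldots,\frac{k-1}k\}$. Its \emph{multiplicity}
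\[
m_V(p,\lambda)=\dim_\C\big(\{v_p\ge\lambda\}/\{v_p>\lambda\}\big)\in\{0,1,\ldots,\infty\}
\]
satisfies $m_V=m_Z+m_{V/Z}$. If $V$ has a finite basis $e=(e_1,\ldots,e_r)$, we put
\begin{equation}\label{deg}
\deg V=\sum_{p\in\PP}\ \sup_f\Big(\sum_{l=1}^rv_p(f_l)-\ord_p\det(f/e)\Big)\in(-\infty,\infty],
\end{equation}
where $f$ runs over all bases of $V$ and $f/e$ is the transition matrix. This does not depend on $e$. A bijective morphism does not decrease the degree.

We call $V$ a \emph{bundle} if it has finite dimension and finite degree. Then each supremum in \eqref{deg} is attained, and a maximizing basis is \emph{orthogonal} at $p$, that is, $v_p(\sum a_lf_l)=\min v_p(a_lf_l)$. For almost all $p$, the basis $e$ is orthogonal and $v_p(e_l)=0$. Hence the sets $\{v_p\ge0\}$ are the stalks of a vector bundle $V^0$ on $\PP$, and the sets $\{v_p\ge\lambda\}$ define flags in its fibers over $S$. Thus our bundles are the parabolic bundles of \cite{ms}, and
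\[
\deg V=\deg V^0+\sum_{(p,\lambda)}\lambda\, m_V(p,\lambda).
\]
Recall that subspaces and quotients of a bundle are bundles, that $\deg V=\deg Z+\deg V/Z$, and that the degrees of its subspaces are bounded above.

For any finite dimensional $V$ and $t\in\R$, an inequality $\deg V\ge t$ is witnessed by finitely many vectors. These are a basis $e$, and one more basis at each point of a finite set, outside which $v_p(e_l)\ge0$. Declaring these bases orthogonal, with suitable finite valuations, gives a bundle of degree at least $t$ with a bijective morphism onto $V$. Consequently, if $F$ is a finite dimensional subspace of any parabolic space $V$, and $\bar F$ is its image in $V/Z$, then
\begin{equation}\label{subadd}
\deg F\le\deg(F\cap Z)+\deg\big(F/(F\cap Z)\big)\le\deg(F\cap Z)+\deg\bar F.
\end{equation}
Conversely, let $\bar F\subset V/Z$ be finite dimensional, with $\deg\bar F\ge t$. Lifting the witnesses gives a finite dimensional $F\subset V$ with image $\bar F$ and
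\begin{equation}\label{lift}
\deg\big(F/(F\cap Z)\big)\ge t.
\end{equation}

\begin{defn}
For $c\in\R$ and finite dimensional $F$, put $d_c(F)=\deg F-c\dim F$. For a parabolic space $V$ we write $V\le c$ if $d_c(F)\le0$ for all finite dimensional $F\subset V$. We write $V<c$ if this inequality is strict for $F\ne0$. We write $V\ge c$ if every morphism from $V$ to a bundle $G<c$ is zero. A subspace $Z\subset V$ is \emph{$c$-closed} if $V/Z<c$.
\end{defn}

Note that a morphism from a bundle $Y\ge c$ to any space $V<c$ is zero, since its image is a bundle.

\begin{lem}\label{basic}
Let $V$ be a parabolic space.
\begin{enumerate}
\item Each of the properties $\le c$, $<c$, $\ge c$ passes from $Z$ and $V/Z$ to $V$.
\item Suppose that there are $s\in\R$ and $\gamma>0$ such that
\begin{equation}\label{gap}
d_c(F)\le s-\gamma\dim F\qquad\text{for all finite dimensional }F\subset V.
\end{equation}
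Then each such $F$ lies in a finite dimensional $c$-closed $Z$ with $d_c(Z)\ge d_c(F)$.
\item A bundle $V$ has a $c$-closed subspace $T\ge c$. Moreover, $V\ge c$ if and only if $d_c(V/Z)\ge0$ for all $Z\subset V$.
\item The union of a chain of $c$-closed subspaces is $c$-closed.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{subadd} and the definitions. For (ii), only finitely many values $d_c(Z)\ge d_c(F)$ occur among finite dimensional $Z\supset F$, and these $Z$ have bounded dimension. Choose $Z$ with $d_c(Z)$ maximal, and then with maximal dimension. Every larger $Z'$ has $d_c(Z'/Z)<0$, so $Z$ is $c$-closed.

For (iii), suppose that all quotients of a bundle $V$ have $d_c\ge0$. If $\varphi$ is a nonzero morphism from $V$ to $G<c$, then $0\le d_c(V/\ker\varphi)\le d_c(\varphi V)<0$, which is absurd. So $V\ge c$. Any bundle satisfies \eqref{gap}, and the construction in (ii) with $F=0$ gives a $c$-closed $T$ all of whose quotients have $d_c\ge0$. If $V\ge c$, then $V\to V/T$ is zero and $V=T$.

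For (iv), let $Z=\bigcup Z_\alpha$ and suppose that $0\ne\bar F\subset V/Z$ has $d_c(\bar F)\ge0$. By \eqref{lift}, some finite dimensional lift $F$ has $d_c(F/(F\cap Z))\ge0$. Since $F\cap Z=F\cap Z_\alpha$ for some $\alpha$, the image of $F$ in $V/Z_\alpha$ is nonzero and has $d_c\ge0$. This is a contradiction.
\end{proof}

Let $Y$ be a bundle and $V$ a parabolic space. We write $\Ext(Y,V)=0$ if for every family $(h_p)_{p\in\PP}$ of $K$-linear maps $Y\to V$, almost all zero, there is a $K$-linear $g:Y\to V$ with
\begin{equation}\label{ext}
v_p\big((h_p-g)y\big)\ge v_p(y)\qquad\text{for all }p\in\PP,\ y\in Y.
\end{equation}
This property passes from $V$ to the target of any surjective morphism, since the maps $h_p$ can be lifted. If $V$ is a bundle, the $K$-linear maps that do not decrease $v_p$ form the stalks of a vector bundle on $\PP$. Its $H^0$ is $\Hom(Y,V)$, and $\Ext(Y,V)=0$ says that its $H^1$ vanishes. By the Riemann-Roch theorem, its Euler characteristic is
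\[
\chi(Y,V)=\dim Y(\dim V+\deg V^0)-\dim V\deg Y^0-\sum_{p\in S}\sum_{\lambda>\mu}m_Y(p,\lambda)m_V(p,\mu).
\]
Thus $\chi(Y,V)$ is a linear function of the vector $[Y]=(\deg Y,m_Y)$. Any two of the conditions $\Hom(Y,V)=0$, $\Ext(Y,V)=0$, $\chi(Y,V)=0$ imply the third.

The next lemma is the source of finite dimensionality.

\begin{lem}\label{finite}
Let $G<c$ be a parabolic space satisfying \eqref{gap}. Suppose that some $x\ne0$ belongs to every nonzero $c$-closed subspace of $G$. Then there is a nonzero morphism from $G$ to a bundle which is $<c$.
\end{lem}

\begin{proof}
{\bf Step 1:} $\Hom(A,G)$ is finite dimensional over $\C$ for every bundle $A$.

Write $d=d_c$ and $\delta(A)=\max_{B\subset A}(-d(A/B))\ge0$. For $\kappa>0$, let $\mathcal A$ be the class of bundles $A$ with $\delta(A)\le\kappa$ and $\dim A\le(\kappa+s)/\gamma$. Any given bundle is in $\mathcal A$ when $\kappa$ is large. The function $\delta$ takes finitely many values $0=\delta_0<\delta_1<\ldots$ on $\mathcal A$. We shall find a constant $Q$ such that
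\begin{equation}\label{count}
\dim_\C\Hom(A,V)\le jQ\qquad\text{if }A\in\mathcal A,\ \delta(A)\le\delta_j,
\end{equation}
for every finite dimensional $c$-closed $V\subset G$. By Lemma \ref{basic}(ii), finitely many morphisms $A\to G$ always have their images in one such $V$. So \eqref{count} suffices.

We use induction on $j$. If $j=0$, then $A\ge c$ and there is nothing to prove. Let $j\ge1$ and $0\ne\varphi\in\Hom(A,V)$. Lemma \ref{basic}(ii), applied in $V$, gives $Z$ with $\varphi A\subset Z\subset V$, $V/Z<c$, and
\[
d(Z)\ge d(\varphi A)\ge-\delta(A)\ge-\kappa.
\]
By Lemma \ref{basic}(i), $Z$ is $c$-closed in $G$, so $x\in Z$. By \eqref{gap}, $\dim Z\le(\kappa+s)/\gamma$. All nonzero subspaces of $Z$ have $d<0$. Therefore $\delta(Z)=-d(Z)\le\kappa$, and
\[
\delta(Z/Kx)=\max_{Kx\subset B\subset Z}d(B)-d(Z)<-d(Z)\le\delta_j.
\]
By the induction hypothesis,
\begin{equation}\label{fiber}
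\dim_\C\Hom(Z/Kx,V)\le(j-1)Q.
\end{equation}

We now count parameters. By Grothendieck's theorem, $A^0$ and $Z^0$ are direct sums of line bundles $\mathcal O(a)$. Each summand yields a one dimensional quotient of degree at most $a+n$, so $a\ge c-\kappa-n$. For $Z^0$ we also have $a<c$, since $Z<c$. Thus $Z^0$ is isomorphic to one of finitely many vector bundles $\mathcal Z$, and its flags form a point $\Phi$ of one of finitely many products $\mathcal F$ of flag varieties. Let $\mathcal L=(Kx)^0$. We obtain maps of vector bundles
\[
\alpha:A^0\to\mathcal Z,\qquad \zeta:\mathcal L\to\mathcal Z,\qquad \iota:\mathcal Z\to V^0
\]
such that $\varphi=\iota\alpha$, the map $\iota$ respects the flags, and $\iota\zeta$ is the inclusion of $\mathcal L$ in $V^0$. Let $Q$ be an upper bound for
\[
\dim\mathcal F+\dim_\C\Hom(\mathcal L,\mathcal Z)+\dim_\C\Hom(A^0,\mathcal Z).
\]
It can be chosen independently of $A\in\mathcal A$, $V$, and $j$.

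For fixed $\mathcal Z$ and $\mathcal F$, the triples $(\Phi,\zeta,\iota)$ satisfying the above two conditions on $\iota$ form an affine-space fibered algebraic set over the set of pairs $(\Phi,\zeta)$. Keep only the fibers of dimension at most $(j-1)Q$. What remains is a constructible set. It contains the triple obtained from $\varphi$, by \eqref{fiber}, because two maps $\iota$ in that fiber differ by a morphism $Z/Kx\to V$. Adding the parameter $\alpha$, we see that $\Hom(A,V)\setminus\{0\}$ is covered by the images under $(\Phi,\zeta,\iota,\alpha)\mapsto\iota\alpha$ of finitely many constructible sets of dimension at most $jQ$. This proves \eqref{count}.

{\bf Step 2:} Conclusion. For $m\in\Z$ let
\[
\Gamma_m=\{f\in G:v_p(f)\ge0\text{ for }p\in\C,\ v_\infty(f)\ge-m\}.
\]
This is the space of morphisms to $G$ from a one dimensional bundle, so it has finite dimension over $\C$. It is zero for $m\le-c$. Multiplication by $z$ embeds $\Gamma_{m-1}/\Gamma_{m-2}$ into $\Gamma_m/\Gamma_{m-1}$. Hence we can inductively choose vectors $f_l\in\Gamma_{m_l}$ such that, for each $m$, the vectors $z^hf_l$ with $h\ge0$ and $h+m_l\le m$ form a basis of $\Gamma_m$ over $\C$. Then $\{f_l\}$ is a basis of $\bigcup\Gamma_m$ over $\C[z]$, and so a basis of $G$ over $K$.

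If this basis is finite, then $G$ is a bundle and we take the identity map. Otherwise we can pick $l$ with $n-m_l<c$. Let $\xi:G\to K$ be the coefficient of $f_l$. After multiplying $f$ by a rational function so that it lies in $\bigcup\Gamma_m$, we see that
\[
\ord_p\xi(f)\ge\lfloor v_p(f)\rfloor\quad(p\in\C),\qquad \ord_\infty\xi(f)-m_l\ge v_\infty(f).
\]
Give $K$ the valuations $\ord_p+\frac{k-1}k$ at $p\in S$, $\ord_\infty-m_l$ at $\infty$, and $\ord_p$ elsewhere. Then $\xi$ is a nonzero morphism to a one dimensional bundle of degree at most $n-m_l<c$.
\end{proof}

\begin{thm}\label{approx}
Let $a'<a\le b$, and let $M$ be a parabolic space with $a\le M\le b$. Suppose that over each point of $S$ there is a weight at which $m_M=\infty$. Then every finite dimensional subspace of $M$ is a subspace of a bundle $E$ with $a'\le E\le b$ and $m_E\le m_M$.
\end{thm}

\begin{proof}
Call a weight \emph{finite} if $m_M$ is finite there, and let $s$ be the sum of the finite values of $m_M$. Call a bundle \emph{essential} if its multiplicities vanish at all finite weights. Let $\Y_c$ be the class of essential bundles $Y$ with $c\le Y\le b$. The real linear span of $\{[Y]:Y\in\Y_c\}$ is monotone in $c$ and lies in a fixed finite dimensional space. So there are $a'<c_1<c_2<a$ for which the two spans agree. For every bundle $V$ we then have
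\begin{equation}\label{span}
\chi(Y,V)=0\text{ for all }Y\in\Y_{c_2}\quad\implies\quad\chi(Y,V)=0\text{ for all }Y\in\Y_{c_1}.
\end{equation}
Put $\gamma=c_2-c_1$.

{\bf Step 1:} There is a parabolic space $M'\supset M$ such that $c_2\le M'\le b$, $m_{M'}=m_M$, and $\Ext(Y,M')=0$ for all $Y\in\Y_{c_2}$.

Let $M_0=M$. Given $M_j$, list all pairs $(Y_\iota,h_\iota)$, where $Y_\iota$ runs over representatives of the isomorphism classes in $\Y_{c_2}$, and $h_\iota=(h_{\iota,p})_p$ is a family of $K$-linear maps $Y_\iota\to M_j$, almost all zero. On $M_{j+1}=M_j\oplus\bigoplus_\iota Y_\iota$ define
\[
v_p\big(f,(y_\iota)\big)=\min\Big\{v_p\Big(f-\sum_\iota h_{\iota,p}y_\iota\Big),\ \min_\iota v_p(y_\iota)\Big\}.
\]
Then $M_j$ is a subspace of $M_{j+1}$, and the quotient is $\bigoplus Y_\iota$. The map $g(y)=-(0,y)$ solves \eqref{ext} for $(Y_\iota,h_\iota)$. Let $M'=\bigcup M_j$. Any family $h$ with values in $M'$ has its values in some $M_j$, which gives the vanishing of $\Ext$. The other claims follow from Lemma \ref{basic}(i) and the additivity of multiplicities.

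Let $T$ be the union of all finite dimensional subspaces of $M'$ that are $\ge c_1$. The sum of two such subspaces is again one, so the union is directed. Each of them is a bundle $E$ with $c_1\le E\le b$ and $m_E\le m_M$. It therefore suffices to prove that $G=M'/T$ is zero.

{\bf Step 2:} $G<c_1$.

Otherwise \eqref{lift} gives a finite dimensional $F\subset M'$, not contained in $T$, such that $d_{c_1}(F/(F\cap T))\ge0$. Choose a finite dimensional $T_0\ge c_1$ containing $F\cap T$, and replace $F$ by $F+T_0$. This does not decrease the degree of the quotient, and now $F\cap T=T_0$. By Lemma \ref{basic}(iii), $F/T_0$ has a nonzero subspace that is $\ge c_1$. Its preimage in $F$ is $\ge c_1$ by Lemma \ref{basic}(i). Hence this preimage lies in $F\cap T=T_0$, a contradiction.

{\bf Step 3:} Every finite dimensional subspace of $G$ lies in a finite dimensional $F\subset G$ with $\Ext(Y,F)=0$ for all $Y\in\Y_{c_1}$.

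By Step 2, $G$ satisfies \eqref{gap} for $c=c_2$. So the given subspace lies in a finite dimensional $c_2$-closed $F$. Let $Y\in\Y_{c_2}$, and let $(h_p)$ have values in $F$. Since $\Ext(Y,G)=0$, there is $g:Y\to G$ satisfying \eqref{ext}. Modulo $F$, the map $g$ is a morphism $Y\to G/F$, and hence it is zero. So $g$ has values in $F$, and $\Ext(Y,F)=0$. Since $F<c_1$, we have $\Hom(Y,F)=0$ for all $Y\in\Y_{c_1}$. Therefore $\chi(Y,F)=0$ on $\Y_{c_2}$, and by \eqref{span} also on $\Y_{c_1}$. The claim follows.

{\bf Step 4:} Suppose that $0\ne x\in G$. The zero subspace is $c_2$-closed. By Lemma \ref{basic}(iv) and Zorn's lemma, there is a maximal $c_2$-closed $Z\subset G$ with $x\notin Z$. Put $\bar G=G/Z$. Then $\bar G<c_2$, and the image of $x$ belongs to every nonzero $c_2$-closed subspace of $\bar G$.

Let $\bar F\subset\bar G$ be the image of a subspace $F$ from Step 3. We have $\Ext(Y,\bar F)=0$ on $\Y_{c_1}$ and $\Hom(Y,\bar F)=0$ on $\Y_{c_2}$. By \eqref{span}, $\Hom(Y,\bar F)=0$ on $\Y_{c_1}$. Every finite dimensional subspace of $\bar G$ lies in some $\bar F$, so
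\begin{equation}\label{nohom}
\Hom(Y,\bar G)=0\qquad\text{for all }Y\in\Y_{c_1}.
\end{equation}

Now let $B\subset\bar G$ be finite dimensional. Its multiplicities at the finite weights add up to at most $s$. For $p\in S$, round $v_p$ down to the nearest $t\in\frac1k\Z$ such that the weight $(p,t\bmod1)$ is not finite. This turns $B$ into an essential bundle $B^\flat$. Orthogonal bases remain orthogonal, so $\deg B\le\deg B^\flat+s$. The inclusion $B^\flat\to\bar G$ is an injective morphism. Hence $B^\flat\le b$, and any subspace of $B^\flat$ that is $\ge c_1$ belongs to $\Y_{c_1}$. Such a subspace is zero by \eqref{nohom}. Lemma \ref{basic}(iii) now gives $B^\flat<c_1$, and therefore
\[
d_{c_2}(B)\le s-\gamma\dim B.
\]
Thus Lemma \ref{finite} applies to $\bar G$ with $c=c_2$. It yields a nonzero morphism from $\bar G$, and hence from $M'$, to a bundle that is $<c_2$. This contradicts $M'\ge c_2$ and shows that $G=0$.
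\end{proof}

\section{Necessity of the quantum Horn inequalities}\label{S3}

In this section we attach a parabolic space to operators with $U_1\cdots U_n=\Id$, and we verify the hypotheses of Theorem \ref{approx}.

Let $S'\subset\PP$ be finite. A \emph{flat bundle} $\LL$ over $\PP\setminus S'$ is given by a unitary representation of the group of deck transformations on a separable Hilbert space. Its sections are the equivariant functions on the universal cover. Near $p\in\PP$ we use the coordinate $t=z-p$, or $t=1/z$ if $p=\infty$. Write the local monodromy at $p$ as $\exp(2\pi i\Theta_p)$, where the spectral measure of $\Theta_p$ is concentrated on $[0,1)$, and $\Theta_p=0$ for $p\notin S'$. The holomorphic sections on a punctured disc about $p$ are the functions $t^{\Theta_p}g(t)$ with $g$ holomorphic and single valued.

A section is \emph{rational} if it is holomorphic off a finite set and its norm grows at most like a power of $|t|^{-1}$ at every point. Equivalently, each $g$ above is meromorphic at $t=0$. The rational sections form a vector space $M(\LL)$ over $K$. If $f=t^{\Theta_p}(t^mx+O(t^{m+1}))$ with $x\ne0$, put
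\[
w_p(f)=m+\inf\operatorname{supp}\mu_x,
\]
where $\mu_x$ is the spectral measure of $x$ for $\Theta_p$. By the spectral theorem, $w_p(f)$ is the largest $\tau$ such that $\|f\|=O(|t|^\tau)$ at $p$.

The \emph{slope} of a nonzero bundle is its degree divided by its dimension. A bundle is \emph{stable} if all proper nonzero subspaces have smaller slope. Every bundle has a filtration by subspaces with stable quotients of nonincreasing slopes. Adding a constant to one $v_p$ adds that constant to all slopes and preserves stability. We shall use the theorem of Mehta and Seshadri \cite{ms}. For the genus zero case needed here see \cite{biq,sim}.

\begin{thm}[Mehta-Seshadri]\label{MS}
Let $G$ be a stable bundle of degree zero whose valuations take rational values on a finite set $S'$ and integer values elsewhere. Then there are a flat bundle $\LL'$ of rank $\dim G$ over $\PP\setminus S'$ and a $K$-linear bijection $G\to M(\LL')$ carrying $v_p$ to $w_p$ for all $p$. In particular, the local monodromy at $p\in S'$ has the eigenvalues $e^{2\pi i\lambda}$ with multiplicities $m_G(p,\lambda)$.
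\end{thm}

The classical construction of differentials of the second kind works in infinite rank. Recall that the $L^2$ norm of a $1$-form does not depend on a choice of conformal metric.

\begin{lem}\label{second}
Let $\LL$ be a flat bundle over $\Sigma=\PP\setminus S'$, and let $s_0$ be a holomorphic section on a punctured disc about $q\in S'$. There is a holomorphic $\LL$-valued $1$-form $u$ on $\Sigma$ such that $u-ds_0$ is square integrable near $q$, and $u$ is square integrable near the other points of $S'$.
\end{lem}

\begin{proof}
Let $s=\theta s_0$, where $\theta$ is a smooth cutoff supported in the disc and equal to $1$ near $q$. Then $\bar\partial s$ has compact support in $\Sigma$. Since $\LL$ is flat and unitary, integration by parts gives
\[
\langle\partial s,\partial\psi\rangle=\langle\bar\partial s,\bar\partial\psi\rangle,\qquad\|\partial\psi\|=\|\bar\partial\psi\|
\]
for all smooth sections $\psi$ with compact support in $\Sigma$. Hence $|\langle\partial s,\partial\psi\rangle|\le\|\bar\partial s\|\,\|\partial\psi\|$. By the Riesz representation theorem, there is a square integrable $(1,0)$-form $u_1$ with $\langle\partial s-u_1,\partial\psi\rangle=0$ for all $\psi$. By Weyl's lemma, applied to each coordinate, $u=\partial s-u_1$ is holomorphic.
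\end{proof}

The mean value inequality shows that a holomorphic form $f\,dt$ that is square integrable near a puncture satisfies
\begin{equation}\label{mean}
\|f\|=O(|t|^{-1}).
\end{equation}
In particular, $u/dz$ is a rational section whenever $s_0$ has polynomial growth.

Now let $U_1\cdots U_n=\Id$ on $\Hil$. These operators define a flat bundle $\LL$ over $\PP\setminus S$ with local monodromy $U_j$ at $p_j$. Let $P_j$ be the spectral measure of $\Theta_{p_j}$. Let $M$ be the parabolic space $M(\LL)$ with the valuations $v_p=\lfloor kw_p\rfloor/k$.

\begin{prop}\label{semi}
The space $M$ has the following properties:
\begin{enumerate}
\item $m_M(p_j,\lambda)=\dim\ran P_j[\lambda,\lambda+\frac1k)$,
\item $M\le0$,
\item $M\ge-(n+1)/k$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $\Theta=\Theta_{p_j}$ and let $x\in\Hil$. Apply Lemma \ref{second} to $s_0=t^{\Theta-2}(\Theta-2)^{-1}x$, for which $ds_0=t^{\Theta-3}x\,dt$. By \eqref{mean} and $\|t^{-\Theta}\|\le|t|^{-1}$, the rational section $f=t^3u/dz$ has the form $t^\Theta(x+O(t))$. Thus every $x$ occurs as a leading coefficient. For a section of this form and $0\le\lambda\le1$, we have $w_{p_j}(f)\ge\lambda$ if and only if $x\in\ran P_j[\lambda,1)$. This proves (i).

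(ii) Let $e_1,\ldots,e_r$ be a basis of $F\subset M$, and put $W=e_1\wedge\ldots\wedge e_r$. We first note that $W\not\equiv0$. Otherwise one $e_l$ is a combination of pointwise generically independent ones with meromorphic coefficients. By Cramer's rule in the frames $t^{\Theta_p}$, these coefficients are meromorphic at every point of $\PP$. So they are rational, a contradiction.

For any basis $f$ of $F$ we have $\|W\|\le|\det(f/e)|^{-1}\prod\|f_l\|$. Suppose that $\deg F>0$. By \eqref{deg} and $v_p\le w_p$, there are a finite set $P$ and real numbers $\tau_p$ such that
\[
\sum_{p\in P}\tau_p>0,\qquad\|W\|=O(|t|^{\tau_p})\quad\text{at each }p\in P.
\]
We can assume that $P$ contains $S$, $\infty$, and all poles of the $e_l$. The function
\[
\log\|W(z)\|-\sum_{p\in P\cap\C}\tau_p\log|z-p|
\]
is subharmonic on $\C\setminus P$ and bounded above near $P\cap\C$. So it extends to a subharmonic function on $\C$. It tends to $-\infty$ at infinity, and the maximum principle gives $W\equiv0$. This contradiction proves (ii).

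(iii) Suppose that $\varphi$ is a nonzero morphism from $M$ to a bundle $G<-(n+1)/k$. Using a filtration of $G$ with stable quotients, we can assume that $G$ is stable of slope $\mu<-(n+1)/k$. Add $\frac1{2k}$ to the valuation of $G$ at $\infty$, and add $\beta=(-\mu-\frac1{2k})/n>\frac1k$ to its valuation at each point of $S$. The result is stable of degree zero. By Theorem \ref{MS} we identify it with $M(\LL')$, where $\LL'$ is flat of finite rank over the complement of $S'=S\cup\{\infty\}$. The monodromy of $\LL'$ at $\infty$ is the scalar $e^{\pi i/k}\ne1$. Since $v_p>w_p-\frac1k$ on nonzero elements of $M$, we have
\begin{equation}\label{gain}
w_p(\varphi f)\ge w_p(f)+\eta_p,
\end{equation}
with constants $\eta_p>0$ for $p\in S'$ and $\eta_p=0$ otherwise.

The map $\varphi$ is only $K$-linear and need not be continuous in any sense. We handle it by residues. Let $\mathbb F$ be the flat bundle of linear maps $\LL'\to\LL$, with the Hilbert-Schmidt norm. A rational section $\Psi$ of $\mathbb F$ acts pointwise as a $K$-linear map $M(\LL')\to M(\LL)$. Put
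\[
\tau(\Psi)=\operatorname{tr}_K(\varphi\circ\Psi)\in K.
\]
The map $\tau$ is $K$-linear. Computing the trace in a basis orthogonal at $p$, we deduce from \eqref{gain} that
\begin{equation}\label{trace}
\|\Psi\|=O(|t|^\sigma)\text{ at }p\quad\implies\quad\ord_p\tau(\Psi)\ge\sigma+\eta_p.
\end{equation}
Choose $f$ with $g_1=\varphi f\ne0$, and extend $g_1$ to a basis $g_1,\ldots,g_r$ of $M(\LL')$. As in (ii), this is a pointwise basis at generic points. By Cramer's rule, the conditions $\Psi_0g_1=f$ and $\Psi_0g_l=0$ for $l>1$ define a rational section $\Psi_0$ of $\mathbb F$. It satisfies $\tau(\Psi_0)=1$.

The monodromy of $\mathbb F$ at $\infty$ is a scalar different from $1$. So the expansion of $\Psi_0\,dt/t$ at $\infty$ contains only nonintegral powers of $t$. Termwise integration gives $\Psi_0\,dt/t=ds_0$ for a holomorphic section $s_0$ on a punctured disc. Let $u=\Psi\,dz$ be the form given by Lemma \ref{second}, and consider the rational $1$-form $\tau(\Psi)\,dz$. By \eqref{trace}, it is regular off $S'$. At $p\in S$, \eqref{mean} and \eqref{trace} show that its order is greater than $-1$, so it is regular there as well. The same argument, applied to $u-\Psi_0\,dt/t$, shows that $\tau(\Psi)\,dz-dt/t$ is regular at $\infty$. Thus $\tau(\Psi)\,dz$ has a single pole, with residue $1$. This contradicts the residue theorem.
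\end{proof}

\begin{thm}\label{nec}
Let $U_1,\ldots,U_n$ be unitary operators on $\Hil$ with product $\Id$, and let $k,R\in\N$. There are unitary matrices $V_1,\ldots,V_n$ such that $V_j^k=\Id$,
\[
\|V_1\cdots V_n-\Id\|\le2\pi(n+2)/k,
\]
and the following holds for all $j$ and $\lambda\in\{0,\frac1k,\ldots,\frac{k-1}k\}$. The multiplicity of $e^{2\pi i\lambda}$ for $V_j$ equals $\dim\ran P_j[\lambda,\lambda+\frac1k)$ if this number is finite, and it is at least $R$ otherwise. Consequently,
\begin{equation}\label{close}
\rho(U_j,V_j)\le2\pi/k+1/R.
\end{equation}
\end{thm}

\begin{proof}
Choose a finite dimensional $F\subset M$ with $m_F=m_M$ at the weights where $m_M$ is finite, and $m_F\ge R$ at the others. By Proposition \ref{semi} and Theorem \ref{approx}, $F$ is a subspace of a bundle $E$ with
\begin{equation}\label{E}
-(n+2)/k\le E\le0,\qquad m_F\le m_E\le m_M.
\end{equation}
Filter $E$ with stable quotients. Their multiplicities add up to $m_E$, and their slopes lie in $[-(n+2)/k,0]$. Given such a quotient $G$ of slope $\mu$, subtract $\mu$ from its valuation at $p_1$ and apply Theorem \ref{MS}. Multiply the monodromy at $p_1$ by $e^{2\pi i\mu}$. We obtain unitary matrices with product $e^{2\pi i\mu}\Id$ whose eigenvalues $e^{2\pi i\lambda}$ have multiplicities $m_G(p_j,\lambda)$. Let $V_j$ be the direct sum of these matrices over all the quotients.

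For \eqref{close}, let $\tilde U_j=\sum_\lambda e^{2\pi i\lambda}P_j[\lambda,\lambda+\frac1k)$. Then $\|U_j-\tilde U_j\|\le2\pi/k$ and $\rho(\tilde U_j,V_j)\le1/R$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Assume (i). Clearly (ii) holds. Apply Theorem \ref{nec} to $U_1',\ldots,U_n'$ with $k=R$ large. Replacing $V_n$ by $(V_1\cdots V_{n-1})^*$ makes the product equal to $\Id$ and changes $V_n$ by at most $2\pi(n+2)/k$. Now (iii) follows from \eqref{close} and Theorem \ref{awb}.

If the spectra are finite, then $U_j'$ and $U_j$ have the same eigenvalues with the same multiplicities, so they are unitarily equivalent. For large $k$, distinct eigenvalues of $U_j$ correspond to distinct intervals $[\lambda,\lambda+\frac1k)$. Move each eigenvalue of the matrix $V_j$ from Theorem \ref{nec} to the corresponding eigenvalue of $U_j$. This changes the product by at most $2\pi n/k$ and gives (iv).
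\end{proof}

\section{Sufficiency of the quantum Horn inequalities}

The sufficiency in Theorem \ref{main} follows from a standard ultraproduct argument.

\begin{lem}\label{limit}
Let $\mathcal B$ be a separable unital $C^*$-algebra of bounded sequences $(T^{(l)})_{l\in\N}$ of operators on Hilbert spaces $\Hil_l$. Let $T_1,\ldots,T_m\in\mathcal B$ be normal, and let $A_1,\ldots,A_m$ be normal operators on $\Hil$ with $\rho(T_j^{(l)},A_j)\to0$. Then there is a unital representation $\pi$ of $\mathcal B$ on $\Hil$ that vanishes on norm null sequences and satisfies $\pi(T_j)\simeq A_j$ for all $j$.
\end{lem}

\begin{proof}
Let $\pi_0$ be the representation of $\mathcal B$ on the ultraproduct of the spaces $\Hil_l$ along a free ultrafilter. Fix $j$, and write $A=A_j$ and $T=\pi_0(T_j)$. Let $h\in\N$.

If $\nu_A(\zeta,r)\ge h$, then there is $r'<r$ such that $\nu_{T_j^{(l)}}(\zeta,r')\ge h$ for all large $l$. The ultraproduct of the subspaces given by \eqref{minmax} shows that $\nu_T(\zeta,r)\ge h$. Conversely, let $\nu_T(\zeta,r)\ge h$. Take a subspace as in \eqref{minmax} and lift a basis of it. This gives $r'<r$ such that $\nu_{T_j^{(l)}}(\zeta,r')\ge h$ for infinitely many $l$. Hence $\nu_A(\zeta,r)\ge h$. Thus $\nu_T=\nu_A$.

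For each $j$ and each disc with rational center and radius, choose in the corresponding spectral subspace of $\pi_0(T_j)$ an orthonormal set. Take it to be a basis if the subspace has finite dimension, and countably infinite otherwise. These vectors generate a separable infinite dimensional reducing subspace for $\pi_0$. Restriction to it does not change the functions $\nu$. We identify this subspace with $\Hil$ and let $\pi$ be the restriction.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Each of (ii), (iii), and (iv) provides unitaries $T_j^{(l)}$ with $\rho(T_j^{(l)},U_j)\to0$ and $\|T_1^{(l)}\cdots T_n^{(l)}-\Id\|\to0$. In the case of (iii), this is by Theorem \ref{awb}. Apply Lemma \ref{limit} and take $U_j'=\pi(T_j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spec}]
After passing to a separable reducing subspace and taking an infinite multiple, we can assume that any given solution acts on $\Hil$ with the same spectra.

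(i) The inequality $\rho(A,B)<\eps$ implies that the spectra of $A$ and $B$ are within Hausdorff distance $\eps$. So necessity follows from Theorems \ref{main} and \ref{awb}. Conversely, suppose that matrices $V_j^{(l)}$ have product $\Id$ and $\sigma(V_j^{(l)})\to X_j$. The direct sum of $l$ copies of $V_j^{(l)}$ converges with respect to $\rho$ to a unitary operator whose spectrum and essential spectrum both equal $X_j$. Lemma \ref{limit} completes the proof.

(ii) By (i), there are matrices $V_j^{(l)}$ with product $\Id$ whose spectra lie within $1/l$ of $X_j$. Embed them unitally in the hyperfinite II$_1$ factor. They define the required unitaries in its tracial ultrapower.

(iii) Let all the $X_j$ consist of $k_0$-th roots of unity. Consider the bundles $Y$ such that $m_Y(p_j,\lambda)=0$ unless $e^{2\pi i\lambda}\in X_j$. They are the vector bundles in the abelian category $\mathcal C$ of coherent sheaves on the weighted projective line with weight $|X_j|$ at $p_j$, see \cite{gl,len}. The group $K_0(\mathcal C)$ is finitely generated. Rank and degree extend to additive functions on $\mathcal C$. The degree takes values in $\frac1{k_0}\Z$ and is positive on nonzero torsion sheaves.

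Suppose that there is no matrix solution. By Theorem \ref{MS}, $\mathcal C$ contains no stable bundle of degree zero. Hence it contains no nonzero bundle $Y$ of degree zero with $Y\le0$ or $Y\ge0$. Let $\mathcal F$ consist of the bundles $Y<0$, and let $\mathcal T$ consist of the sheaves whose quotient by the torsion subsheaf is $\ge0$. By Lemma \ref{basic}(iii), $(\mathcal T,\mathcal F)$ is a torsion pair. By \cite{hrs}, $\mathcal F[1]$ and $\mathcal T$ generate under extensions the heart $\mathcal D$ of a bounded $t$-structure on $D^b(\mathcal C)$.

Every nonzero object of $\mathcal D$ has degree at least $1/k_0$. So the length of any object is at most $k_0$ times its degree. Therefore $K_0(\mathcal D)\cong K_0(\mathcal C)$ is free on the simple objects, and there are only finitely many of them. If $C$ bounds the absolute values of their ranks, then
\[
\dim Y\le Ck_0|\deg Y|\qquad\text{for all }Y\in\mathcal F.
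\]
Now let $k$ be a multiple of $k_0$, and let $E\ne0$ be the bundle in \eqref{E}. It belongs to $\mathcal C$ by Proposition \ref{semi}(i). Since $E\le0$, it belongs to $\mathcal F$. Hence $1\le Ck_0(n+2)/k$, which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thompson}]
Put $W=e^{iA}e^{iB}$, and apply Theorem \ref{nec} to $e^{iA}$, $e^{iB}$, $W^*$. Let $\tilde A$ be obtained from $A$ by rounding down to multiples of $2\pi/k$ in the functional calculus. Then $e^{i\tilde A}$ is the operator $\tilde U_1$ from the proof of that theorem. If $R\ge k$ is large enough, we can split the eigenspaces of $V_1$ and write $V_1=e^{iA_k}$, where the Hermitian matrix $A_k$ has the same spectrum and the same finite multiplicities as $\tilde A$, and multiplicity at least $k$ in place of each infinite one. Likewise, $V_2=e^{iB_k}$.

By Thompson's theorem, we can replace $A_k$ and $B_k$ by unitary conjugates so that $e^{i(A_k+B_k)}=V_1V_2$. This matrix is within $10\pi/k$ of $V_3^*$. Hence, as $k\to\infty$,
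\[
\rho(A_k,A)\to0,\qquad\rho(B_k,B)\to0,\qquad\rho\big(e^{i(A_k+B_k)},W\big)\to0.
\]
Lemma \ref{limit} gives $A'\simeq A$ and $B'\simeq B$ with $e^{i(A'+B')}\simeq W$. Conjugating $A'$ and $B'$ by one unitary brings $e^{i(A'+B')}$ arbitrarily close to $W$. It remains to approximate these conjugates by unitary conjugates of $A$ and $B$.
\end{proof}

We close with two examples. The first shows that the approximations in our results cannot be avoided.

\begin{ex}\label{det}
Let $\zeta$ be a number of modulus one that is not a root of unity, and let $Q$ be a projection of rank one on $\Hil$. By \cite{hk}, $\Id+(\zeta-1)Q$ is a product of four symmetries. No product of symmetries in finite dimensions has the eigenvalues $\zeta,1,\ldots,1$, since its determinant is $\pm1$. So the product in Theorem \ref{main}(iv) cannot be required to equal $\Id$. Likewise, $\zeta\Id$ is a product of four symmetries on $\Hil$, but not on any $\C^N$. So Corollary \ref{spec}(iii) fails for general finite sets.
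\end{ex}

\begin{ex}
Halmos and Kakutani also showed that three symmetries do not suffice in general. Our results identify the norm closure of the set of products of three symmetries on $\Hil$. It consists of the unitary operators $W$ for which there are matrices $W_l$, each a product of three symmetries, with $\rho(W_l,W)\to0$. Such matrices are described by Theorem \ref{awb}.

Indeed, if $W=S_1S_2S_3$, apply Theorem \ref{nec} to $S_1,S_2,S_3,W^*$ with $k$ even. The matrices $V_1,V_2,V_3$ are symmetries, and $\rho(V_1V_2V_3,W)\le12\pi/k+1/R$. The property passes to norm limits. Conversely, apply Lemma \ref{limit} to the algebra generated by the three sequences of symmetries. It gives a product of three symmetries $W'$ on $\Hil$ with $W'\simeq W$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{aw}
S. Agnihotri, C. Woodward, {\it Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. {\bf 5} (1998), 817--836.

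\bibitem{ar}
S. Albeverio, S. Rabanovich, {\it Decomposition of a scalar operator into a product of unitary operators with two points in spectrum}, Linear Algebra Appl. {\bf 433} (2010), 1127--1137.

\bibitem{alv}
J. Antezana, G. Larotonda, A. Varela, {\it Thompson-type formulae}, J. Funct. Anal. {\bf 262} (2012), 1515--1528.

\bibitem{asai}
S. Asai, {\it The wall-chamber structures of the real Grothendieck groups}, Adv. Math. {\bf 381} (2021), 107615.

\bibitem{b1}
P. Belkale, {\it Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio Math. {\bf 129} (2001), 67--86.

\bibitem{bcdlt}
H. Bercovici, B. Collins, K. Dykema, W. S. Li, D. Timotin, {\it Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. {\bf 258} (2010), 1579--1627.

\bibitem{blt}
H. Bercovici, W. S. Li, D. Timotin, {\it The Horn conjecture for sums of compact selfadjoint operators}, Amer. J. Math. {\bf 131} (2009), 1543--1567.

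\bibitem{biq}
O. Biquard, {\it Fibr\'es paraboliques stables et connexions singuli\`eres plates}, Bull. Soc. Math. France {\bf 119} (1991), 231--257.

\bibitem{npt}
M. Bownik, J. Jasper, {\it Diagonals of self-adjoint operators with finite spectrum}, Bull. Pol. Acad. Sci. Math. {\bf 63} (2015), 249--260.

\bibitem{bj}
M. Bownik, J. Jasper, {\it The Schur-Horn theorem for operators with finite spectrum}, Trans. Amer. Math. Soc. {\bf 367} (2015), 5099--5140.

\bibitem{bj3}
M. Bownik, J. Jasper, {\it Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{dav}
K. Davidson, {\it $C^*$-algebras by example}, Fields Institute Monographs {\bf 6}, Amer. Math. Soc., 1996.

\bibitem{et}
P. Eklof, J. Trlifaj, {\it How to make Ext vanish}, Bull. London Math. Soc. {\bf 33} (2001), 41--51.

\bibitem{fil}
P. Fillmore, {\it On products of symmetries}, Canad. J. Math. {\bf 18} (1966), 897--900.

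\bibitem{gl}
W. Geigle, H. Lenzing, {\it A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. {\bf 1273}, Springer, 1987, 265--297.

\bibitem{hk}
P. Halmos, S. Kakutani, {\it Products of symmetries}, Bull. Amer. Math. Soc. {\bf 64} (1958), 77--78.

\bibitem{hrs}
D. Happel, I. Reiten, S. Smal\o, {\it Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. {\bf 120} (1996), no. 575.

\bibitem{horn}
A. Horn, {\it Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. {\bf 76} (1954), 620--630.

\bibitem{k2}
R. Kadison, {\it The Pythagorean theorem. II. The infinite discrete case}, Proc. Natl. Acad. Sci. USA {\bf 99} (2002), 5217--5222.

\bibitem{kly}
A. Klyachko, {\it Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) {\bf 4} (1998), 419--445.

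\bibitem{kt}
A. Knutson, T. Tao, {\it The honeycomb model of $GL_n(\C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

\bibitem{len}
H. Lenzing, {\it Representations of finite dimensional algebras and singularity theory}, Trends in ring theory (Miskolc, 1996), CMS Conf. Proc. {\bf 22}, Amer. Math. Soc., 1998, 71--97.

\bibitem{ms}
V. B. Mehta, C. S. Seshadri, {\it Moduli of vector bundles on curves with parabolic structures}, Math. Ann. {\bf 248} (1980), 205--239.

\bibitem{os}
V. Ostrovskyi, Yu. Samoilenko, {\it On spectral theorems for families of linearly connected self-adjoint operators with given spectra associated with extended Dynkin graphs}, Ukrainian Math. J. {\bf 58} (2006), 1768--1785.

\bibitem{rr}
I. Reiten, C. M. Ringel, {\it Infinite dimensional representations of canonical algebras}, Canad. J. Math. {\bf 58} (2006), 180--224.

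\bibitem{schur}
I. Schur, {\it \"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie}, Sitzungsber. Berl. Math. Ges. {\bf 22} (1923), 9--20.

\bibitem{sim}
C. Simpson, {\it Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. {\bf 3} (1990), 713--770.

\bibitem{th}
R. C. Thompson, {\it Proof of a conjectured exponential formula}, Linear and Multilinear Algebra {\bf 19} (1986), 187--197.

\bibitem{weyl}
H. Weyl, {\it The method of orthogonal projection in potential theory}, Duke Math. J. {\bf 7} (1940), 411--444.

\end{thebibliography}
\end{document}
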